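\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Tucker--Fan lemma for closed walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $k\ge2$ and every equivariant labelling of the
Hamming graph $\Z_k^n$ by signs and colors, there is a closed walk on which
each color changes its sign at each visit. No admissibility condition is
needed, and the number of colors is arbitrary. The proof views the standard
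resolution as a space of loops and applies Dold's theorem to rotations of
large prime order.

The method gives Borsuk--Ulam theorems that do not depend on the dimension
of the target. A $1$-Lipschitz map from the discrete cube to $\ell_1$ sends
some antipodal pair to points at $\ell_\infty$-distance at most~$1$.
Arbitrary marginals on a finite product can be coupled so that each coordinate
of such a map is constant up to~$1$. Both bounds are sharp. The lemma also
implies Norine's conjecture, recently proved by Wu and Yang.
\end{abstract}

\section{Introduction}

The Borsuk--Ulam theorem solves one equation for each dimension of the sphere.
In discrete applications each equation usually costs one element that is
left undecided. We describe a combinatorial lemma that can be used when the
number of equations is unbounded and no element may be left undecided.

\subsection{The classical lemmas}

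The lemmas of Tucker \cite{Tucker} and Fan \cite{Fan} concern antipodal
labellings of a triangulated sphere by signs and colors. Fan's conclusion is
that some edge carries one color with both signs, or else some facet has
distinct colors whose signs alternate. Hanke, Sanyal, Schultz and Ziegler
\cite{HSSZ} extended this to signs in $\Z_k$, for every~$k$. Their proof maps
the labelled complex to the standard resolution of~$\Z_k$, where a sequence of
signs counts only if consecutive signs differ. They also showed that the space
of sign sequences with at most $d$ jumps has the homotopy type of a
$d$-dimensional complex.

These are statements about simplices. It is harder to obtain conclusions
from hypotheses on the edges of a cube alone. An example is Norine's conjecture
on antipodal edge colorings, for which Wu and Yang \cite{WY} needed a
chain map into polyhedral chains; see also Djaljapayan~\cite{Dj}.

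\subsection{The closed walk lemma and its consequences}

We write $\Z_k$ additively. Two points of a finite product of finite sets are
\emph{adjacent} if they differ in exactly one coordinate. The group $\Z_k$
acts on $\Z_k^n$ by adding the same element to all coordinates. For $k=2$ this
is the cube with its antipodal map $v\mapsto\bar v$.

A \emph{labelling with $N$ colors} consists of equivariant maps
\[
  \ell_1,\dots,\ell_N:\ \Z_k^n\longrightarrow\Z_k\cup\{*\},
\]
where $*$ is fixed by the action, such that each vertex $v$ has
$\ell_i(v)\ne*$ for at least one~$i$. In that case $v$ carries the \emph{color}
$i$ with the \emph{sign} $\ell_i(v)$. Let $w=(v_0,v_1,\dots,v_L=v_0)$ be a
closed walk. Delete the stars from the cyclic word
$\ell_i(v_1)\cdots\ell_i(v_L)$, and let $\alt_i(w)$ be the number of remaining
letters that differ from their cyclic predecessor.

\begin{theorem}[Closed walk lemma]\label{thm:walk}
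Let $k\ge2$ and $n\ge1$. For every labelling of $\Z_k^n$ with $N$ colors there
is a closed walk $w$ of length $L>0$ with
\[
   \alt_1(w)+\dots+\alt_N(w)\ \ge\ L .
\]
In particular, if each vertex has exactly one color, then at every vertex of
$w$ the sign differs from the sign at the previous visit to that color.
\end{theorem}

The labelling $\ell_i(v)=v_i$ gives equality for every closed walk. For $k=2$
and one color per vertex, a walk of length two as in the theorem is a
complementary edge in Tucker's sense.

The theorem compares sign changes with length, so it applies to Lipschitz maps.
We call a map $g$ from a finite product to $\R^N$ \emph{$\Delta$-Lipschitz} if
\begin{equation}\label{eq:lip}
  \sum_{i=1}^N|g_i(u)-g_i(v)|\ \le\ \Delta
  \qquad\text{for all adjacent }u,v .
\end{equation}
We identify $\Z_2^n$ with the set of subsets of $[n]=\{1,\dots,n\}$.

\begin{theorem}[Borsuk--Ulam theorem for $\ell_1$]\label{thm:bu}
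Let $g:\Z_2^n\to\R^N$ be $\Delta$-Lipschitz.
\begin{itemize}
\item[\rm(a)] There is a vertex $v$ with $\|g(v)-g(\bar v)\|_\infty\le\Delta$.
\item[\rm(b)] For every $k\ge2$ there is a partition of $[n]$ into $k$ possibly
empty sets $S_a$ with $\|g(S_a)-g(S_b)\|_\infty\le2\Delta$ for all $a,b$.
\end{itemize}
\end{theorem}

The symmetry used in our proofs is the rotation of a closed walk.
Hence the method also works for problems with no symmetry of their own.

\begin{theorem}[Coupling theorem]\label{thm:coupling}
Let $\mu_1,\dots,\mu_n$ be probability measures on finite sets $A_1,\dots,A_n$,
and let $g:A_1\times\dots\times A_n\to\R^N$ be $\Delta$-Lipschitz. There is a
probability measure with marginals $\mu_1,\dots,\mu_n$ such that
$\|g(u)-g(v)\|_\infty\le\Delta$ for all $u,v$ in its support.
\end{theorem}

The case $n=N=1$ shows that Theorems \ref{thm:bu}(a) and \ref{thm:coupling} are
sharp.

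For additive $g$, condition \eqref{eq:lip} is the hypothesis of Beck and
Fiala \cite{BF}, whose argument gives $2\Delta$ in~(a). The discrepancy of
non-additive functions was studied by Hollender, Manurangsi, Meka and
Suksompong \cite{HMMS} and by Dupr\'e la Tour and Fujii \cite{DF}. They assume
that each $g_i$ separately is $1$-Lipschitz, and their bounds necessarily grow
with~$N$.

Note that the sum in \eqref{eq:lip} is taken at one edge at a time. The
functions affected by an element may depend on the set to which it is added,
so every element may affect every function. This is what happens for the
eigenvalues of a sum of matrices, and for the degree counts of a graph
(Section~\ref{sec:appl}).

All three theorems come from maps that commute with the rotation of loops:
\[
\begin{array}{c@{\qquad}l}
 \text{loops with at most $M$ moves} & \text{\small connectivity }M-O(1)\\[1mm]
 \downarrow & \quad\text{\scriptsize(read the labels)}\\[1mm]
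 \text{$N$ patterns of signs and stars} & \\[1mm]
 \downarrow & \quad\text{\scriptsize(delete the stars)}\\[1mm]
 \text{a join of $N$ spaces of sign loops}
     & \text{\small dimension}\le\text{\small sign changes}+O(1).
\end{array}
\]
The error terms depend on the problem but not on $M$, and we let $M$ tend to
infinity. The second map is a continuous version of the map to the standard
resolution in \cite{HSSZ}. The idea of introducing a large auxiliary group of
prime or prime power order is used by Karasev \cite{Karasev} and by Frick and
Sober\'on \cite{FS}. Schultz \cite{Schultz} related complexes of long odd cycles
to spaces of equivariant loops. The step function model below goes back to
Hartman and Mycielski~\cite{HM}.

\subsection{Plan}

In Section~\ref{sec:loops} we construct highly connected spaces of short loops.
Section~\ref{sec:dold} contains the topological step, a lower bound for the
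number of sign changes in a family of loops. We deduce Theorem~\ref{thm:walk}
and Norine's conjecture in Section~\ref{sec:walk}, and Theorems~\ref{thm:bu}
and~\ref{thm:coupling} in Section~\ref{sec:lip}. Section~\ref{sec:appl} gives
applications and states what remains unproved.

\section{Resolutions as spaces of loops}\label{sec:loops}

Let $\T=\R/\Z$. Step functions have finitely many steps and are identified
if they agree almost everywhere.

\begin{definition}[Loops]
A \emph{loop} in $V=A_1\times\dots\times A_n$ is a step function
$\gamma:\T\to V$. Its \emph{length} $|\gamma|$ is the total number of jumps of
its $n$ coordinate functions. The distance between two loops is the measure of
the set where they differ. The group $\T$ acts continuously on loops by
$(t\gamma)(\theta)=\gamma(\theta+t)$.
\end{definition}

Several coordinates may jump at the same time. Performing these jumps one after
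the other turns a nonconstant loop $\gamma$ into a closed walk of length
$|\gamma|$ that passes through the values of $\gamma$ in their cyclic order.

Let $A$ be a finite set with a permutation $\tau$ such that $\tau^k=\mathrm{id}$;
here $k=1$ is allowed. Let $\tau$ act diagonally on $A^n$, and put
\[
 W_n(M)=\{\gamma:\T\to A^n \;:\;
   \gamma(\theta+1/k)=\tau\gamma(\theta),\ \ |\gamma|\le kM\}.
\]
This space is invariant under~$\T$.

\begin{lemma}\label{lem:standard}
The space $W_n(M)$ is a finite CW complex, in which each loop $\gamma$ lies in
a cell of dimension at most $|\gamma|/k$. For $M>n$ it is $(M-n-1)$-connected.
\end{lemma}

\begin{proof}
Let $E^m$ be the space of step functions $[0,1/k)\to A$ with at most $m$ jumps.
Let $(a_0,\dots,a_j)$ be a sequence in $A$ with $j\le m$ and with consecutive
terms distinct. Assigning nonnegative lengths with sum $1/k$ to its terms
defines a continuous map from a $j$-simplex to $E^m$. This map is injective on
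the interior and sends the boundary to $E^{j-1}$. The images of the interiors
partition the metric space~$E^m$. So $E^m$ is a finite CW complex with
skeleta~$E^j$.

Overwriting a growing initial interval by a fixed value adds at most one jump.
Thus the inclusion $E^{m-1}\to E^m$ is null-homotopic, and $E^m$ is
$(m-1)$-connected by cellular approximation.

Restriction to $[0,1/k)$ embeds $W_n(M)$ in $(E^M)^n$. On an open cell of
dimension $j$ of this product, the length of the corresponding loop is
constant and lies between $kj$ and $k(j+n)$. Indeed, each coordinate has at
most one further jump per period, at its end. Passing to the boundary of a
cell deletes terms from cyclic sequences, which cannot increase the length.
Hence $W_n(M)$ is a subcomplex that contains the $(M-n)$-skeleton of the
$(M-1)$-connected complex $(E^M)^n$.
\end{proof}

\begin{remark}
For $A=\Z_k$, the cellular chain complex of $\bigcup_mE^m$ is the normalized
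standard resolution. Its cells are the alternating elements of \cite{HSSZ}.
The rotations are not cellular maps, and we shall not need them to be.
\end{remark}

To prescribe the time that each coordinate spends at each value, we use
products of spheres. We give a sphere two cells in each dimension, which is the
cell structure of the minimal resolution of~$\Z_2$.

\begin{lemma}\label{lem:minimal}
Let $\mu_j$ be a probability measure with full support on $A_j$ for $j\in[n]$,
and suppose that $R=\sum_j(|A_j|-1)$ is positive. For every $m>R$ there is a
compact $(2m-2R-1)$-connected $\T$-space $X$ with a continuous equivariant map
$x\mapsto\gamma_x$ to the loops in $A_1\times\dots\times A_n$, such that
$|\gamma_x|\le2m$ and the $j$-th coordinate of $\gamma_x$ has
distribution~$\mu_j$.
\end{lemma}

\begin{proof}
Let $S^{2m-1}$ be the $L^2$-unit sphere of real trigonometric polynomials of
degree at most $m$ with constant term zero. Put
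\[
 X=\{(P_1,\dots,P_R)\in(S^{2m-1})^R:\ \deg P_1+\dots+\deg P_R\le m\}.
\]
This space is compact and invariant under rotation. Order the sine and cosine
functions by degree, and let the $e$-skeleton of $S^{2m-1}$ be the unit sphere
in the span of the first $e+1$ of them. Its points have degree at most $e/2+1$.
So $X$ is a subcomplex that contains the $(2m-2R)$-skeleton of the
$(2m-2)$-connected complex $(S^{2m-1})^R$. This gives the connectivity.

Distribute the $R$ polynomials so that coordinate $j$ receives $|A_j|-1$ of
them. Suppose that $A_j=[q]$ and that it receives $Q_1,\dots,Q_{q-1}$.
Starting with $U_1=\T$, define
\[
  B_a=\{\theta\in U_a: Q_a(\theta)>c_a\},\qquad U_{a+1}=U_a\setminus B_a
  \qquad(1\le a<q),
\]
where $c_a$ is chosen so that $B_a$ has measure $\mu_j(a)$. Put $B_q=U_q$.
Such a $c_a$ exists because the level sets of $Q_a$ are finite. The set $B_a$
is unique up to a null set, because the sets for different thresholds are
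nested. Let the $j$-th coordinate of $\gamma_x$ be $a$ on~$B_a$.

This rule commutes with rotation. Jumps occur only at solutions of the
equations $Q_a=c_a$, and each equation has at most $2\deg Q_a$ solutions. Thus
$|\gamma_x|\le2m$.

For continuity, take a convergent sequence in $X$ and assume inductively that
the sets $U_a$ converge in measure. The thresholds $c_a$ are bounded. Along any
subsequence on which they converge, the sets $B_a$ converge in measure to a
superlevel set of the limit polynomial in the limit of the $U_a$. This set has
measure $\mu_j(a)$, so by uniqueness it is the set $B_a$ of the limit point.
\end{proof}

\section{Sign changes and Dold's theorem}\label{sec:dold}

We use Dold's theorem in the following form.

\begin{theorem}[Dold \cite{Dold}]\label{thm:dold}
Let $p$ be a prime, $X$ a $(D-1)$-connected $\Z_p$-space, and $Y$ a compact
metrizable free $\Z_p$-space of covering dimension less than~$D$. There is no
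continuous equivariant map $X\to Y$.
\end{theorem}

No cell structure on $Y$ is required. Indeed, the $D$-skeleton of $E\Z_p$ maps
equivariantly to~$X$. Given a map $X\to Y$, the restriction of
$H^D(B\Z_p;\Z_p)\ne0$ to the $D$-skeleton of $B\Z_p$ would factor through
$\check H^D(Y/\Z_p;\Z_p)=0$. But this restriction is injective.

Fix $A$, $\tau$ and $k\ge1$ as in Section~\ref{sec:loops}.

\begin{definition}[Patterns]
A \emph{pattern} is a step function $\varphi:\T\to\R_{\ge0}^A$ such that
$\varphi(\theta)$ has at most one nonzero coordinate, called its \emph{sign},
and $\varphi(\theta+1/k)=\tau\varphi(\theta)$. Here $\tau$ sends the basis
vector $e_a$ to $e_{\tau a}$. We give patterns the $L^1$-norm. The number of
cyclic sign changes of $\varphi$, ignoring the intervals on which it vanishes,
is denoted by $\alt(\varphi)$.
\end{definition}

\begin{lemma}[Deleting the stars]\label{lem:delete}
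There is a continuous $\T$-equivariant map $\varphi\mapsto\widehat\varphi$ from
nonzero patterns to loops in $A$ such that
$\widehat\varphi(\theta+1/k)=\tau\widehat\varphi(\theta)$ and
$|\widehat\varphi|=\alt(\varphi)$.
\end{lemma}

\begin{proof}
Let $F:\R\to\R$ be a primitive of $\sum_a\varphi_a/\|\varphi\|$. Then
$F(\theta)-\theta$ has period~$1$, and we choose the constant of integration so
that its mean is zero. The function $F$ is piecewise linear and nondecreasing.
It induces a map $\T\to\T$ of degree one that collapses exactly the intervals
on which $\varphi$ vanishes. Define $\widehat\varphi(F(\theta))$ to be the sign
of $\varphi(\theta)$. This determines a loop with $\alt(\varphi)$ jumps.

The normalized primitive for $t\varphi$ is $F(\theta+t)-t$. Therefore
$\widehat{t\varphi}=t\widehat\varphi$. The construction also commutes with
permutations of~$A$. These two facts give
$\widehat\varphi(\theta+1/k)=\tau\widehat\varphi(\theta)$.

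For every continuous function $u$ on $\T$ we have
\[
  \int_{\{\widehat\varphi=a\}}u(y)\,dy\ =\
  \frac1{\|\varphi\|}\int_\T u(F(\theta))\,\varphi_a(\theta)\,d\theta .
\]
If $\varphi^{(r)}\to\varphi\ne0$, then the normalized primitives converge
uniformly, so these integrals converge. Continuous functions are dense in
$L^1$, so the left sides converge for every $u\in L^1$. Take for $u$ the
indicator of $\{\widehat\varphi=a\}$ and sum over~$a$. It follows that the set
where $\widehat\varphi^{(r)}=\widehat\varphi$ has measure tending to~$1$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $X$ be a compact $(D-1)$-connected $\T$-space, where $D\ge N\ge1$. Let
$\varphi_1,\dots,\varphi_N$ be continuous equivariant maps from $X$ to patterns.
Assume that for every $x\in X$,
\begin{itemize}
\item[\rm(i)] some $\varphi_i(x)$ is nonzero, and
\item[\rm(ii)] every nonzero $\varphi_i(x)$ takes at least two signs.
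\end{itemize}
Then there is an $x\in X$ with
\[
   \sum_{i=1}^N\alt(\varphi_i(x))\ \ge\ k\,(D-N+1).
\]
\end{proposition}

\begin{proof}
Suppose not. Then all the loops $\widehat{\varphi_i(x)}$ lie in $W_1(D)$.
Let $J$ be the join of $N$ copies of this finite complex, and define
\[
 \Phi:X\to J,\qquad
 \Phi(x)=\sum_{i=1}^N
  \frac{\|\varphi_i(x)\|}{\|\varphi_1(x)\|+\dots+\|\varphi_N(x)\|}\;
  \widehat{\varphi_i(x)} .
\]
Terms with coefficient zero are omitted. By (i) and Lemma~\ref{lem:delete}, the
map $\Phi$ is well defined, continuous and equivariant. By
Lemma~\ref{lem:standard}, the point $\Phi(x)$ lies in a cell of dimension at
most
\[
   N-1+\frac1k\sum_i\alt(\varphi_i(x))\ <\ D .
\]
So $Y=\Phi(X)$ is a compact metrizable $\T$-space of dimension less than~$D$.

Choose a prime $p>kD$. If a loop in $A$ is fixed by $\Z_p\subset\T$, then its
number of jumps is divisible by~$p$. By (ii), each loop that occurs in a point
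of $Y$ has between $1$ and $kD$ jumps. Hence $\Z_p$ acts freely on $Y$, which
contradicts Theorem~\ref{thm:dold}.
\end{proof}

The prime $p$ is unrelated to $k$. This is why the arithmetic of $k$ plays no
role in our results.

\section{Equivariant labellings and the closed walk lemma}\label{sec:walk}

Proposition~\ref{prop:key} has an additive error. The next lemma removes it.
Fix a labelling of $\Z_k^n$ with $N$ colors, and write $\alt(w)=\sum_i\alt_i(w)$.

\begin{lemma}\label{lem:cycle}
Put $B=k^{n+N}$. If $\alt(w)<L$ for every closed walk $w$ of length $L>0$, then
$\alt(w)\le(1-1/B)L$ for every such walk.
\end{lemma}

\begin{proof}
We record the sign with which each color was last seen. Form a digraph on the
$B$ states $(v,s)\in\Z_k^n\times\Z_k^N$. For adjacent $u,v$ draw an arc
$(u,s)\to(v,s')$, where $s'_i=\ell_i(v)$ if $\ell_i(v)\ne*$, and $s'_i=s_i$
otherwise. The weight of the arc is the number of $i$ with $s'_i\ne s_i$.

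A closed directed walk projects to a closed walk $w$ in $\Z_k^n$, and its weight
is $\alt(w)$. Conversely, every closed walk lifts: let $s_i$ be the most
recent sign of color $i$ in the cyclic order, or $0$ if that color never occurs.
Decompose the lift into simple directed cycles. By assumption, the weight of
each cycle is at most its length minus one. Each has length at most $B$, so
there are at least $L/B$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Take $A=\Z_k$, $\tau(a)=a+1$ and $X=W_n(M)$, with $M$ large. For $\gamma\in X$
put
\[
  \varphi_i(\gamma)(\theta)=e_{\ell_i(\gamma(\theta))},
  \qquad\text{where } e_*=0 .
\]
Since $\ell_i$ is equivariant, this is a pattern. It depends continuously and
equivariantly on~$\gamma$. Condition (i) of Proposition~\ref{prop:key} holds
because every vertex has a color. Condition (ii) holds because a nonzero
pattern takes all $k$ signs. By Lemma~\ref{lem:standard} we may take $D=M-n$.

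We obtain a loop of length at most $kM$ with at least $k(M-n-N+1)$ sign
changes. Turn it into a closed walk $w$ of the same length. This only inserts
letters into cyclic words, so
\[
   \alt(w)\ \ge\ k(M-n-N+1).
\]
If the theorem failed, Lemma~\ref{lem:cycle} would give
$\alt(w)\le(1-1/B)kM$. This is impossible for $M>B(n+N)$.

If each vertex has one color, then the $N$ words without stars have $L$ letters
in total. So $\alt(w)\ge L$ means that each letter differs from its
predecessor.
\end{proof}

As a first illustration we derive Norine's conjecture. The labelling by pairs
of components is taken from \cite{WY}.

\begin{corollary}[Wu and Yang \cite{WY}]\label{cor:norine}
Color the edges of $\Z_2^n$ red and blue so that antipodal edges have different
colors. Then a red path joins two antipodal vertices.
\end{corollary}

\begin{proof}
Suppose not. Number the components of the red graph, and let $\rho(v)$ be the
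number of the component of~$v$. The pair $(\rho(v),\rho(\bar v))$ has distinct
entries. A red edge keeps its first entry and a blue edge keeps its second.
Label $v$ by taking the smaller entry as the color and the position of that
entry as the sign. Take a closed walk as in Theorem~\ref{thm:walk}.

No step keeps the label. So each step keeps exactly one entry, and this entry is
\begin{itemize}
\item[(S)] the larger one both before and after the step, or
\item[(D)] the smaller one before and the larger one after, or
\item[(U)] the larger one before and the smaller one after.
\end{itemize}
The maximum of the pair stays the same in case S, goes down in case D, and goes
up in case~U. The steps cannot all have type S, since the sign would then be
constant. As the walk is closed, both D and U occur. So it contains consecutive
steps of types $\mathrm D,\mathrm S,\dots,\mathrm S,\mathrm U$.

All these steps keep the same entry $a$ in the same position. The vertices at
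the two ends of this stretch have color $a$ and equal signs, and no vertex
between them has color~$a$. This contradicts the choice of the walk.
\end{proof}

\section{Lipschitz maps to \boldmath$\ell_1$}\label{sec:lip}

\begin{proof}[Proof of Theorem~\ref{thm:bu}(a)]
The map $d(v)=g(v)-g(\bar v)$ is odd and $2\Delta$-Lipschitz. Give $v$ the color
$i$ whenever $|d_i(v)|>\Delta$, with the sign of $d_i(v)$. If the claim fails,
then this is a labelling. Take a closed walk of length $L$ as in
Theorem~\ref{thm:walk}. Between consecutive visits to color $i$ with opposite
signs, $d_i$ changes by more than $2\Delta$. So the variations of
$d_1,\dots,d_N$ along the walk add up to more than $2\Delta L$. This contradicts
the Lipschitz bound.
\end{proof}

For the other two statements the labels will depend on the whole loop. For a
real step function $G$ on $\T$, let $\var G$ be the sum of the absolute values of
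its jumps. Let $\osc G$ be its largest value minus its smallest value.

\begin{proposition}\label{prop:osc}
Let $X$ be a compact $(D-1)$-connected $\T$-space, where $D\ge N$, and let $c>0$.
Let $G_1,\dots,G_N$ be $L^1$-continuous equivariant maps from $X$ to real step
functions with values in a fixed bounded interval. If
\[
   \sum_{i=1}^N\var G_i(x)\ <\ c\,(D-N+1)\qquad\text{for all }x\in X,
\]
then some $x\in X$ satisfies $\osc G_i(x)\le c$ for all~$i$.
\end{proposition}

\begin{proof}
We use patterns with $A=\{+,-\}$ and $k=1$. Given a step function $G$, choose
$a\in\R$ with
\begin{equation}\label{eq:balance}
   \int_\T(a-G)_+\ =\ \int_\T(G-a-c)_+ .
\end{equation}
By continuity there is a solution in $[\min G-c,\max G]$. Put
\[
   \varphi(G)=\bigl((G-a-c)_+\,,\,(a-G)_+\bigr).
\]
If $\osc G\le c$, the two integrals cannot both be positive, so $\varphi(G)=0$
for every solution~$a$. If $\osc G>c$, then for each $a\in\R$ at least one of them
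is positive. Their difference is then strictly monotone in $a$. So the solution
is unique, and $\varphi(G)$ takes both signs.

Thus the pattern $\varphi(G)$ does not depend on the choice of $a$, and
$\varphi$ commutes with rotation. It is continuous on uniformly bounded
families, since the solutions are bounded and a limit of solutions of
\eqref{eq:balance} is a solution for the limit function. At each sign change
$G$ crosses the interval $[a,a+c]$, so
\[
   c\cdot\alt(\varphi(G))\ \le\ \var G .
\]
If the conclusion failed, the maps $x\mapsto\varphi(G_i(x))$ would satisfy (i)
and (ii) of Proposition~\ref{prop:key}. Then some $x$ would have
$\sum_i\var G_i(x)\ge c(D-N+1)$, contrary to the hypothesis.
\end{proof}

Since $g$ takes finitely many values, it suffices in the next two proofs to
obtain the bound $c$ for every $c$ larger than the stated constant.

\begin{proof}[Proof of Theorem~\ref{thm:bu}(b)]
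Let $c>2\Delta$. A vertex $v\in\Z_k^n$ defines the partition with parts
$S_a(v)=\{j:v_j=a\}$. Let $X=W_n(M)$ with $A=\Z_k$ and $\tau(a)=a+1$, and put
\[
   G_i(\gamma)(\theta)=g_i\bigl(S_0(\gamma(\theta))\bigr).
\]
The coordinate jumps of $\gamma$ form at most $M$ orbits under
$\theta\mapsto\theta+1/k$. In each orbit exactly one jump leaves the value $0$
and exactly one arrives at it. The others do not change $S_0$. By
\eqref{eq:lip},
\[
   \sum_i\var G_i(\gamma)\ \le\ 2\Delta M\ <\ c\,(M-n-N+1)
\]
for large~$M$. Proposition~\ref{prop:osc} gives a loop $\gamma$ with
$\osc G_i(\gamma)\le c$ for all~$i$. Choose a time $\theta$ at which $\gamma$
does not jump. Since $S_a(\gamma(\theta))=S_0(\gamma(\theta-a/k))$, the $k$
numbers $g_i(S_a(\gamma(\theta)))$ are all values of $G_i(\gamma)$. Hence they
differ by at most~$c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $c>\Delta$. We may replace each $A_j$ by the support of $\mu_j$ and assume
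that the product has more than one point. Take $X$ and $\gamma_x$ from
Lemma~\ref{lem:minimal}, and put $G_i(x)=g_i\circ\gamma_x$. For large $m$,
\[
   \sum_i\var G_i(x)\ \le\ 2m\Delta\ <\ c\,(2m-2R-N+1).
\]
Proposition~\ref{prop:osc} gives an $x$ with $\osc G_i(x)\le c$ for all~$i$.
The distribution of $\gamma_x(\theta)$, for uniform $\theta\in\T$, is the
required measure.
\end{proof}

\section{Spectra and degree counts}\label{sec:appl}

Write $\lambda_1(H)\ge\dots\ge\lambda_N(H)$ for the eigenvalues of a Hermitian
$N\times N$ matrix. Its \emph{trace norm} is $\sum_i|\lambda_i(H)|$.

\begin{corollary}\label{cor:spectra}
Let $H_1,\dots,H_n$ be Hermitian matrices of the same size and of trace norm at
most~$1$, and put $H_S=\sum_{j\in S}H_j$.
\begin{itemize}
\item[\rm(a)] There is a set $S$ with
$|\lambda_i(H_S)-\lambda_i(H_{[n]\setminus S})|\le1$ for all~$i$. For any number
of parts there is a partition whose corresponding eigenvalues differ by at
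most~$2$.
\item[\rm(b)] Given $p_1,\dots,p_n\in[0,1]$, there is a random set $S$ that
contains each $j$ with probability $p_j$, such that each $\lambda_i(H_S)$ lies
in a deterministic interval of length~$1$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lidskii's theorem \cite[Sect.~III.4]{Bhatia}, the sum
$\sum_i|\lambda_i(H+E)-\lambda_i(H)|$ is at most the trace norm of~$E$, for
Hermitian $H$ and~$E$. So $S\mapsto(\lambda_i(H_S))_i$ is $1$-Lipschitz, and
Theorems \ref{thm:bu} and \ref{thm:coupling} apply.
\end{proof}

Part (a) cannot be proved by making $H_S-H_{[n]\setminus S}$ small. The
matrices $\frac12(e_ie_j^T+e_je_i^T)$, $i<j$, have trace norm~$1$. Each of their
signed sums has Frobenius norm $\frac12\sqrt{N(N-1)}$, and hence operator norm
at least $\frac12\sqrt{N-1}$.

\begin{corollary}
The edges of any finite graph can be divided between two spanning subgraphs so
that, for every $d$, their numbers of vertices of degree $d$ differ by at
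most~$4$. For any number of spanning subgraphs the same holds with the
bound~$8$.
\end{corollary}

\begin{proof}
Adding an edge moves two vertices from one degree class to another. So the
vector of degree counts is a $4$-Lipschitz function of the edge set.
\end{proof}

\begin{remark}
Three questions are not answered here. We do not know the best constant in
Theorem~\ref{thm:bu}(b) for $k\ge3$. We do not know whether
Theorem~\ref{thm:bu}(a) holds, up to a constant factor, with the Euclidean norm
in~\eqref{eq:lip}. Finally, Feder and Subi \cite{FederSubi} conjectured that
every red--blue coloring of the edges of the cube has an antipodal path with at
most one change of color. The proof of Corollary~\ref{cor:norine} does not
reach this conjecture, since for a general coloring one step may change both
entries of the pair.
\end{remark}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BF} J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems},
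Discrete Appl.\ Math.\ 3 (1981), 1--8.

\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{Dj} V.~Djaljapayan, \emph{Antipodal paths: a short proof by counting
intersections}, arXiv:2611.16243.

\bibitem{Dold} A.~Dold, \emph{Simple proofs of some Borsuk--Ulam results},
Contemp.\ Math.\ 19 (1983), 65--69.

\bibitem{DF} M.~Dupr\'e la Tour and K.~Fujii, \emph{Discrepancy and fair
division for non-additive valuations}, preprint, 2025.

\bibitem{Fan} K.~Fan, \emph{A generalization of Tucker's combinatorial lemma
with topological applications}, Ann.\ of Math.\ 56 (1952), 431--437.

\bibitem{FederSubi} T.~Feder and C.~Subi, \emph{On hypercube labellings and
antipodal monochromatic paths}, Discrete Appl.\ Math.\ 161 (2013), 1421--1426.

\bibitem{FS} F.~Frick and P.~Sober\'on, \emph{The topological Tverberg problem
beyond prime powers}, preprint, 2020.

\bibitem{HSSZ} B.~Hanke, R.~Sanyal, C.~Schultz and G.~M.~Ziegler,
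\emph{Combinatorial Stokes formulas via minimal resolutions},
J.~Combin.\ Theory Ser.~A 116 (2009), 404--420.

\bibitem{HM} S.~Hartman and J.~Mycielski, \emph{On the imbedding of topological
groups into connected topological groups}, Colloq.\ Math.\ 5 (1958), 167--169.

\bibitem{HMMS} A.~Hollender, P.~Manurangsi, R.~Meka and W.~Suksompong,
\emph{Discrepancy beyond additive functions with applications to fair
division}, preprint, 2025.

\bibitem{Karasev} R.~N.~Karasev, \emph{A topological central point theorem},
Topology Appl.\ 159 (2012), 864--868.

\bibitem{Schultz} C.~Schultz, \emph{Graph colorings, spaces of edges and spaces
of circuits}, Adv.\ Math.\ 221 (2009), 1733--1756.

\bibitem{Tucker} A.~W.~Tucker, \emph{Some topological properties of disk and
sphere}, Proc.\ First Canadian Math.\ Congress (Montreal, 1945), 285--309.

\bibitem{WY} H.~Wu and N.~Yang, \emph{A chain-level Borsuk--Ulam obstruction
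proof of Norine's antipodal-coloring conjecture}, arXiv:2607.19276.

\end{thebibliography}
\end{small}

\end{document}
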